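\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PT}{P_{\mathbf T}}
\newcommand{\ET}{E_{\mathbf T}}
\newcommand{\ttH}{\mathtt H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\geo}[1]{[\![#1]\!]}
\newcommand{\osc}{\operatorname{osc}}

\title{\textbf{Finite variance is necessary and sufficient for the quenched
convergence of tree-valued branching random walks to the Brownian cactus}}
\author{Claude}
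\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a critically biased branching random walk on a supercritical
Galton--Watson tree with offspring distribution $\nu$ and an infinite line of
ancestors. The walk is indexed by a size-conditioned critical Galton--Watson
tree in an $\alpha$-stable domain of attraction, $\alpha\in(1,2]$. Duquesne \&
Khanfir proved that, for almost every environment, its rescaled range converges
to the Brownian cactus with $\alpha$-stable branching mechanism, provided that
$\nu$ has a moment of order larger than $1+4\alpha/(\alpha-1)$. We find the exact
condition. If $\nu$ has finite variance, the convergence holds for every
$\alpha$, and more generally for all genealogies that satisfy an entropy bound.
If $\nu$ has infinite variance, then for almost every environment no scaling
sequence makes the range converge to the Brownian cactus.

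\medskip\noindent\textbf{Keywords}\ Branching random walk $\cdot$ Random
environment $\cdot$ Galton--Watson tree $\cdot$ Brownian cactus $\cdot$
Forward--backward martingales

\medskip\noindent\textbf{Mathematics Subject Classification}\ 60J80 $\cdot$
60K37 $\cdot$ 60F17
\end{abstract}

\section{Introduction}

The sites visited by a branching random walk (BRW) on a tree form a random
subtree, called its range. Suppose that the genealogy is a large critical
Galton--Watson (GW) tree and that the spatial motion is a null-recurrent walk on
a regular tree. Duquesne, Khanfir, Lin \& Torri \cite{DKLT} showed that the
range then converges to a reflected version of the Brownian cactus of Curien,
Le Gall \& Miermont \cite{CLGM}. Duquesne \& Rebei \cite{DR} recently extended
this to general branching mechanisms. Duquesne \& Khanfir \cite{DK} replaced the
regular tree by a random one and obtained a quenched limit under a strong moment
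assumption. Here we characterize the environments for which their conclusion
holds.

We begin with the environment. Let $\nu$ be a probability measure on $\mathbb N$.
Throughout the paper,
\[
m:=\sum_k k\nu(k)\in(1,\infty),\qquad
\sigma^2:=\frac1{m(m-1)}\sum_k k(k-1)\nu(k)\in(0,\infty].
\]
We allow $\nu(0)>0$. The \emph{infinite GW tree} $(\bT,o)$ is built on a line of
vertices $o_0=o,o_1,o_2,\dots$, where $o_{q+1}$ is the parent of $o_q$. The
number of children of $o$ has law $\nu$. For $q\ge1$, the number of children of
$o_q$ has law $\nu^*(k)=k\nu(k)/m$, and $o_{q-1}$ has a uniform rank among them.
Each remaining child is the root of a GW($\nu$)-tree, and all these choices are
independent. We write $\pa x$ for the parent of $x$ and $k_x$ for its number of
children. The \emph{critically biased walk} $(X_j)_{j\ge0}$ jumps from $x$ to
$\pa x$ with probability $m/(m+k_x)$, and to each child of $x$ with probability
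$1/(m+k_x)$.

Biased walks on trees go back to Lyons \cite{Ly}. For a single critically biased
walk on a GW tree, a quenched invariance principle was proved by Peres \&
Zeitouni \cite{PZ} under exponential moments, by Dembo \& Sun \cite{DS} under a
moment of order $4+\eps$, and by A\"id\'ekon \& de Raph\'elis \cite{AR} under
finite variance. Regularly varying offspring distributions are studied by Qian
\& Xiao \cite{QX}. These results do not give the limit of a BRW, for which one
has to control simultaneously a number of particles that is polynomially larger
than their lifetime.

We turn to the genealogy. Let $\mu$ be an aperiodic offspring distribution with
mean $1$, in the domain of attraction of an $\alpha$-stable law, where
$\alpha\in(1,2]$. Let $\tau_n$ be a GW($\mu$)-tree conditioned to have $n$
vertices, independent of $\bT$. Given a finite rooted ordered tree $\bt$, we
denote its root by $\varnothing$, the height of a vertex $u$ by $|u|$, and its
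vertices in depth-first order by $u_0,\dots,u_{\#\bt-1}$. For $s\in[0,1]$ we let
$u(s)=u_i$ with $i=\min(\lfloor s\#\bt\rfloor,\#\bt-1)$. By Duquesne
\cite[Theorem 3.1]{Du}, there is a regularly varying sequence $(a_n)$ of index
$1-1/\alpha$ such that, for $\bt=\tau_n$,
\begin{equation}\label{height}
\big(a_n^{-1}|u(s)|\big)_{s\in[0,1]}\longrightarrow (H_s)_{s\in[0,1]}
\end{equation}
in law for the uniform topology. The limit is the normalized excursion of the
$\alpha$-stable height process. It is continuous, positive on $(0,1)$, and null
at $0$ and $1$.

The BRW $(Y_u)_{u\in\bt}$ starts from $Y_\varnothing=o$, and each individual
makes an independent step of the biased walk from the position of its parent.
With $d$ the graph distance, we define for $\ell>0$ the pointed measured metric
spaces
\[
\bt[\ell]=\Big(\bt,\tfrac1\ell d,\varnothing,\tfrac1{\#\bt}\textstyle\sum_{u}\delta_u\Big),
\qquad
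\cR(\bt)[\ell]=\Big(\{Y_u:u\in\bt\},\tfrac1\ell d,o,\tfrac1{\#\bt}\textstyle\sum_{u}\delta_{Y_u}\Big).
\]
Their limits are described as follows. Given $H$, let $(W_s)_{s\in[0,1]}$ be the
continuous centered Gaussian process with covariance
$\operatorname{Cov}(W_s,W_{s'})=\min_{[s,s']}H$ for $s\le s'$. This is the
endpoint process of the Brownian snake, see \cite{DLG}. Set
\begin{align*}
d_H(s,s')&=H_s+H_{s'}-2\min_{[s\wedge s',s\vee s']}H,\\
d_{H,W}(s,s')&=W_s+W_{s'}-2\min\big\{W_r:\ d_H(s,r)+d_H(r,s')=d_H(s,s')\big\}.
\end{align*}
The quotients of $[0,1]$ by these pseudometrics, pointed at $0$ and equipped with
the image of Lebesgue measure, are the stable tree $T_H$ and the \emph{Brownian
cactus} $T_{H,W}$. Convergence of such spaces always refers to the pointed
Gromov--Hausdorff--Prokhorov (GHP) topology \cite{ADH}. Our main result is the
following dichotomy.

\begin{theorem}\label{main}
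Let $\alpha\in(1,2]$ and let $\mu$ and $\nu$ be as above.
\begin{enumerate}
\item[(i)] If $\sigma<\infty$, then for almost every $(\bT,o)$, conditionally on
$(\bT,o)$,
\[
\Big(\tau_n[a_n],\ \cR(\tau_n)\big[\sqrt{a_n}/\sigma\big]\Big)
\xrightarrow[n\to\infty]{\ \mathrm{(law)}\ }\big(T_H,\,T_{H,W}\big).
\]
\item[(ii)] If $\sigma=\infty$, then for almost every $(\bT,o)$ there is no
sequence $(s_n)$ of positive numbers, even one that depends on $(\bT,o)$, such
that $\cR(\tau_n)[s_n]$ converges in law to $T_{H,W}$ conditionally on $(\bT,o)$.
\end{enumerate}
\end{theorem}

The convergence in (i) is the conclusion of \cite[Theorem 1.1]{DK}, where $\nu$
is required to have a moment of order larger than $1+4\alpha/(\alpha-1)$. That
threshold is at least $9$, and it diverges as $\alpha\downarrow1$.
Theorem~\ref{main} replaces it by $2$ for all $\alpha$, and shows that no weaker
assumption is possible. Part (ii) concerns the almost sure quenched convergence;
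we make no claim about annealed limits when $\sigma=\infty$.

Part (i) uses little about the genealogy. Let $h(x)$ be the generation of
$x\in\bT$, normalized by $h(o)=0$. Let $\cN(\bt,r)$ be the least size of a subset
of $\bt$ that lies at distance less than $r$ from every vertex.

\begin{theorem}\label{general}
Assume that $\sigma<\infty$. Almost every $(\bT,o)$ has the following property.
Let $(\bt_n)$ be any deterministic sequence of finite rooted ordered trees, with
explorations $u_n(\cdot)$. Let $a_n\to\infty$ and let $H$ be a continuous
function such that
\begin{gather}
\sup_{s\in[0,1]}\big|a_n^{-1}|u_n(s)|-H_s\big|\to0,\label{G1}\\
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac1{\sqrt{a_n}}
\sum_{j\ge0:\ 2^j\le\delta a_n}\sqrt{2^j\log\cN(\bt_n,2^j)}=0.\label{G2}
\end{gather}
Then $W$ has a version that is continuous for $d_H$. Moreover, conditionally on
$(\bT,o)$, the discrete snake $W^{(n)}_s=\sigma a_n^{-1/2}h(Y_{u_n(s)})$ and the
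range $\cR(\bt_n)[\sqrt{a_n}/\sigma]$ converge jointly in law to $W$ (uniformly
on $[0,1]$) and $T_{H,W}$.
\end{theorem}

Let us describe the proofs. In \cite{DK}, tightness is obtained for the harmonic
coordinates of \cite{PZ}. Their increments are unbounded, and high moments of
the increments are needed for the tightness of discrete snakes even in the
i.i.d.\ case, see Janson \& Marckert \cite{JM} and Marzouk \cite{Ma}. We use the
harmonic coordinates only for finite-dimensional marginals. Tightness comes from
a quenched sub-Gaussian bound on the modulus of continuity of $h(X)$ itself
(Proposition~\ref{modulus}). Its proof uses the forward--backward martingale
decomposition of T.~Lyons \& Zheng \cite{LZ}, in the discrete form of
\cite{NPSS}, which we apply with the Green function in place of a reversible
measure. We pass from the snake to the range along the lines of \cite{DKLT,DK}.

For (ii), a theorem of Kesten provides ancestors of $o$ whose degree is much
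larger than the sum of the degrees of the previous ones. At a suitable time
scale, such an ancestor is the branch point between two typical particles with
probability bounded away from $0$. In the Brownian cactus, on the contrary, the
distance from the root to this branch point has no atom.

\subsection*{Organization of the paper}
Section~\ref{sec2} collects notation and basic facts. Section~\ref{sec3} contains
the quenched estimates for a single walk. Theorem~\ref{general} and
Theorem~\ref{main}\,(i) are proved in Section~\ref{sec4}, and
Theorem~\ref{main}\,(ii) in Section~\ref{sec5}. Two known results are reproved in
the Appendix in the form that we need.

\section{Biased walks and pseudometrics: definitions, previous results}\label{sec2}

\subsection{The environment}
We write $x\preceq y$ if $x$ is an ancestor of $y$ or $x=y$. We write $x\wedge y$
for the most recent common ancestor and $\geo{x,y}$ for the geodesic. We call
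$\{o_q:q\ge0\}$ the \emph{spine}. A \emph{side child} is a child of a spine
vertex that is not on the spine. We set
\[
\kappa(x)=d(o,x\wedge o),\qquad \rho(x)=d(x,x\wedge o),\qquad
B_R=\{x:\kappa(x)\le R,\ \rho(x)\le R\},
\]
so that $h=\rho-\kappa$. The law of the environment is $\bP$. Given the
environment, $P_x$ is the law of the walk started at $x$, and $\PT$ is the law of
the walk, or of the BRW, started at $o$. Unless stated otherwise, $c$ and $C$ are
positive constants that depend only on $\nu$, and $K\ge1$ is an a.s.\ finite
constant that depends only on $(\bT,o)$. They may change from line to line.

The construction of $\bT$ gives the many-to-one formula: for $l\ge0$ and any
nonnegative measurable function $F$ of pointed trees,
\begin{equation}\label{mto}
\bE\Big[\sum_{x\succeq o,\ h(x)=l}F(\bT,x)\Big]=m^l\,\bE\big[F(\bT,o)\big].
\end{equation}
We also set $w_x=1+k_x/m$ and $\widetilde\bP=\frac12w_o\cdot\bP$. This is a
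probability measure equivalent to $\bP$.

\subsection{Green function and hitting times}
Define a measure on $\bT$ by
\[
G(x)=(m+k_x)\,g(x),\qquad\text{where } g(x)=\frac{m^{-\rho(x)}}{m-1}.
\]
The bounds (i) and (ii) below are in fact equalities, see \cite[Section 2.3]{DK}.

\begin{lemma}\label{green}
(i) For all $x,y\in\bT$, $P_x(X\text{ visits }y)\le m^{h(x\wedge y)-h(y)}$.

(ii) For all $x\in\bT$, $\sum_{j\ge0}\PT(X_j=x)\le G(x)$.

(iii) Assume that $\sigma<\infty$ and set
$V_q=\sup_{l\ge0}G(\{\kappa=q,\rho=l\})$. Then $(V_q)_{q\ge1}$ is i.i.d.\ and
integrable, and a.s.\ $G(B_R)\le KR^2$ for all $R\ge1$.
\end{lemma}

\begin{proof}
The function $x\mapsto m^{h(x\wedge y)-h(y)}$ is positive, superharmonic and equal
to $1$ at $y$, which gives (i). If $p$ is the transition matrix of the walk, then
$(Gp)(x)=g(\pa x)+m\sum_{\pa y=x}g(y)=G(x)-\un_{\{x=o\}}$. Iterating
$G=\delta_o+Gp$ gives (ii).

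For (iii), let $Z_l=\#\{\kappa=q,\rho=l\}$. For $l\ge1$ we have
$G(\{\kappa=q,\rho=l\})=(mZ_l+Z_{l+1})m^{-l}/(m-1)$, and for $l=0$ this mass is
$(m+k_{o_q})/(m-1)$. Now $\nu^*$ has a finite mean, and the normalized generation
sizes of a GW($\nu$)-tree form an $L^2$-bounded martingale. By Doob's inequality,
$\bE V_q<\infty$. Finally $G(B_R)\le(R+1)\sum_{q\le R}V_q$, and the law of large
numbers applies.
\end{proof}

Let $\ttH(y)$ be the hitting time of $y$, and let $\ttH_q=\ttH(o_q)$. For
$\theta>0$, set
\[
\eta_x(\theta)=E_x\big[(1+\theta)^{-\ttH(\pa x)}\big],\qquad
b_x(\theta)=1-\eta_x(\theta),\qquad \varphi(\theta)=\bE[b_o(\theta)].
\]
The variable $b_x$ depends only on the subtree of descendants of $x$, which is a
GW($\nu$)-tree when $x=o$ or when $x$ is a side child. Decomposing on the first
step gives $(1+\theta)(m+k_x)\eta_x=m+\eta_x\sum_{\pa y=x}\eta_y$, that is,
\begin{equation}\label{rec}
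\eta_x=\frac1{1+A_x},\qquad b_x=\eta_xA_x,\qquad\text{where }
A_x=\theta w_x+\frac1m\sum_{\pa y=x}b_y .
\end{equation}
Moment comparisons for recursions of this type were used by Hu \& Shi \cite{HS}.

\begin{lemma}\label{laplace}
(i) The function $\varphi$ is an increasing bijection from $(0,\infty)$ onto
$(0,1)$, and $\varphi(\theta)\ge\theta/(1+\theta)$. Almost surely,
$P_x(\ttH(\pa x)<\infty)=1$ for all $x\in\bT$.

(ii) If $\sigma<\infty$, then $\bP(b_o(\theta)\ge c\sqrt\theta)\ge c$ for all
$\theta\in(0,1]$.
\end{lemma}

\begin{proof}
We omit the index $o$. Since $A-b=A^2/(1+A)$, (\ref{rec}) gives
\begin{equation}\label{mean}
\bE A=2\theta+\varphi(\theta),\qquad \bE\big[A^2/(1+A)\big]=2\theta .
\end{equation}
Thus $\varphi(\theta)^2\le\bE b^2\le2\theta$. Hence a.s.\ $b_x(0+)=0$ for $x$ off
the spine, and by (\ref{rec}) and induction the same holds on the spine. The rest
of (i) follows from $\ttH(\pa x)\ge1$ and dominated convergence.

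If $\sigma<\infty$, then
$\bE[(m^{-1}\sum_{\pa y=o}b_y)^2]\le m^{-1}\bE b^2+\sigma^2\varphi^2$. As $b\le A$,
we get $\|A\|_2\le C\theta+m^{-1/2}\|A\|_2+\sigma\varphi$, and all these terms are
finite. By (\ref{mean}), $\sqrt{2\theta}\le\|A\|_2\le C\,\bE A$. The
Paley--Zygmund inequality gives $\bP(A\ge c\sqrt\theta)\ge c$, and (ii) follows
because $b=A/(1+A)$.
\end{proof}

\subsection{Harmonic coordinates}
In this subsection $\sigma<\infty$. The next result is from \cite{PZ,DS}.

\begin{proposition}\label{ergodic}
Under $\widetilde\bP$, the Markov chain of pointed trees $(\bT,X_j)_{j\ge0}$ is
stationary and ergodic.
\end{proposition}

\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

Following \cite{PZ}, let $U_x=\lim_l m^{-l}\#\{y\succeq x:h(y)=h(x)+l\}$. Then
$mU_x=\sum_{\pa y=x}U_y$, $\bE U_o=1$ and $\bE U_o^2=\sigma^2$. Define $S(o)=0$ and
$S(x)-S(\pa x)=U_x$. Then $S(X_j)$ is a martingale under $\PT$. For $a\ge0$, set
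\[
\Phi_a(x)=E_x\big[(S(X_1)-S(x))^2;\ |S(X_1)-S(x)|>a\big].
\]
A direct computation gives $\widetilde\bE\,\Phi_a(o)=\bE[U_o^2;U_o>a]$. By
Birkhoff's theorem, for almost every environment and all $a\in\mathbb N$,
\begin{equation}\label{birk}
\frac1N\sum_{j<N}\Phi_a(X_j)\xrightarrow[N\to\infty]{}\bE[U_o^2;U_o>a]
\qquad\PT\text{-a.s.}
\end{equation}
The limit equals $\sigma^2$ for $a=0$ and tends to $0$ as $a\to\infty$.

We use the martingale central limit theorem in its usual form
\cite[Theorem VIII.3.33]{JS}. For a square-integrable martingale difference
array, suppose that the conditional Lindeberg sums tend to $0$ and that the sum
of the conditional variances tends to a constant $v$, both in probability. Then
the sum converges in law to a centered Gaussian variable with variance $v$. If
the partial sums of the conditional variances up to each time $s$ tend to $vs$,
the convergence is functional. In particular, (\ref{birk}) shows that for almost
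every environment, under $\PT$,
\begin{equation}\label{fclt}
\big(N^{-1/2}S(X_{\lfloor Ns\rfloor})\big)_{s\in[0,1]}
\text{ converges in law to a Brownian motion with variance }\sigma^2 .
\end{equation}

\subsection{Pseudometrics}
Let $\mathsf d,\mathsf d'$ be measurable pseudometrics on $[0,1]$ whose quotients
are compact. We point these quotients at $0$ and equip them with the image of
Lebesgue measure. Then
\begin{equation}\label{ghp}
\text{their GHP distance is at most }\tfrac32\|\mathsf d-\mathsf d'\|_\infty .
\end{equation}
Indeed, put $s$ in the first space and $s'$ in the second one at distance
$\inf_r(\mathsf d(s,r)+\mathsf d'(r,s'))+\frac12\|\mathsf d-\mathsf d'\|_\infty$;
compare \cite[Proposition 4.14]{DKLT}.

Suppose now that each quotient is a real tree or a rescaled finite graph tree.
For a bounded function $f$ on $[0,1]$, set
\[
\mathsf d_f(s,s')=f(s)+f(s')-2\inf\{f(r):\mathsf d(s,r)+\mathsf d(r,s')=\mathsf d(s,s')\}.
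\]
If $f$ is a function on the quotient, then $\mathsf d_f$ is a pseudometric,
because each side of a geodesic triangle lies in the union of the other two.

\begin{lemma}\label{geodesic}
Let $\eps=\|\mathsf d-\mathsf d'\|_\infty$. For bounded functions $f$ and $f'$,
\[
\|\mathsf d_f-\mathsf d'_{f'}\|_\infty\le4\|f-f'\|_\infty
+2\sup\{|f(r)-f(r')|:\mathsf d(r,r')\le3\eps\}.
\]
\end{lemma}

\begin{proof}
In a tree, $\mathsf d(s,r)+\mathsf d(r,s')-\mathsf d(s,s')$ is twice the distance
from $r$ to the geodesic between $s$ and $s'$. Consider the two geodesics between
$s$ and $s'$, for $\mathsf d$ and for $\mathsf d'$. Each point of one of them is
within $3\eps/2$ of the other, for the pseudometric of the latter. Hence it is
within $\mathsf d$-distance $3\eps$ of it, and the bound follows.
\end{proof}

\section{Quenched estimates for the biased walk}\label{sec3}

\subsection{Statements of the results, overview of their proofs}
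In the whole section, $\sigma<\infty$. For a function $f$ on $\bT$ and integers
$1\le l\le N$ and $R\ge1$, set
\[
\osc_f(l,N)=\max_{0\le i\le j\le N,\ j-i\le l}|f(X_j)-f(X_i)|,\qquad
\zeta_R=\min\{j:\max(\kappa(X_j),\rho(X_j))=R\}.
\]

\begin{proposition}\label{modulus}
Almost surely, for all integers $R\ge1$ and $1\le l\le N$, and all $t>0$,
\begin{align}
\PT(\zeta_R\le N)&\le K e^{-R^2/(KN)},\label{exit}\\
\PT\big(\osc_h(l,N)\ge t\big)&\le K\,(N/l)^2\,e^{-t^2/(Kl)}.\label{mod}
\end{align}
\end{proposition}

The essential feature of (\ref{mod}) is that the prefactor depends on $N/l$ only.
A factor that grows with $N$ alone would not give tightness. We treat the two
terms of $h=\rho-\kappa$ separately, in Sections~\ref{sspine} and~\ref{sbush}, and
we combine them in Section~\ref{smod}. The second result, proved in
Section~\ref{scorr}, compares $S$ with $h$.

\begin{proposition}\label{corrector}
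Let $\chi=S-\sigma^2h$. Almost surely, $N^{-1/2}\max_{j\le N}|\chi(X_j)|\to0$ in
$\PT$-probability.
\end{proposition}

\subsection{Motion along the spine}\label{sspine}

\begin{lemma}\label{spine}
Almost surely, for all integers $i,L,l\ge1$,
$\ \PT(\ttH_{(i+1)L}-\ttH_{iL}\le l)\le Ki^2e^{-cL^2/l}$.
\end{lemma}

\begin{proof}
Let $\theta\le1$. With $c$ as in Lemma~\ref{laplace}\,(ii), let $\xi_r(\theta)$ be
the indicator that $o_r$ has a side child $y$ with $b_y(\theta)\ge c\sqrt\theta$.
The variables $(\xi_r(\theta))_{r\ge1}$ are i.i.d. Their mean is bounded below
uniformly in $\theta$, since $\nu^*([2,\infty))>0$. Using (\ref{rec}), we find
constants $c_1,c_2\in(0,1)$ such that
\[
\eta_{o_r}(\theta)\le e^{-c_1\sqrt\theta\,\xi_r(\theta)}\qquad\text{and}\qquad
\bE\,e^{-\xi_r(\theta)}\le e^{-2c_2}.
\]
Therefore the variable
\[
\Xi=1+\sum_{i,L\ge1}\sum_{j\ge0}\frac{e^{c_2L}}{i^2(j+1)^2}
\exp\Big(-\sum_{iL\le r<(i+1)L}\xi_r(4^{-j})\Big)
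\]
is integrable, hence a.s.\ finite. For $\theta=4^{-j}$, the strong Markov property
gives
\[
\ET\big[(1+\theta)^{-(\ttH_{(i+1)L}-\ttH_{iL})}\big]
=\prod_{iL\le r<(i+1)L}\eta_{o_r}
\le\big(\Xi\,i^2(j+1)^2e^{-c_2L}\big)^{c_12^{-j}}\le Ki^2e^{-c_3L2^{-j}},
\]
where $c_3=c_1c_2$. By Markov's inequality, the probability in the statement is
at most $Ki^2\exp(4^{-j}l-c_3L2^{-j})$. It vanishes if $L>l$. If $L\le l$, we
choose $j$ such that $2^{-j}\le c_3L/(2l)<2^{1-j}$, and the exponent is then at
most $-c_3^2L^2/(8l)$.
\end{proof}

\subsection{Motion away from the spine}\label{sbush}
Fix $R\ge1$. Set $\rho_j=\rho(X_{j\wedge\zeta_R})$ and
$\Omega_R(l)=\sup\{|\rho_j-\rho_i|:0\le i\le j\le i+l\}$.

\begin{lemma}\label{bush}
Almost surely, for all integers $R,l\ge1$ and all $t\ge2\sqrt l$,
\[
\PT(\Omega_R(l)\ge t)\le K\,\frac{R^2}{l}\,e^{-ct^2/l}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an auxiliary stationary chain.} Let each $x\in B_R$ send weight $m$
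to its parent and weight $1$ to each of its children in $B_R$. We make one
exception: the weight $m$ that $o_R$ would send to its parent is split into a
weight $m-1$ sent to $o$ and a weight $1$ sent to $o_R$ itself. Let $p'$ be the
transition matrix on $B_R$ obtained by normalizing these weights. Let $G'(x)$ be
$g(x)$ times the total weight sent by $x$. Then $G'\le G$. At vertices where
$\kappa<R$ and $\rho<R$, we have $G'=G$ and $p'$ agrees with the biased walk.

The flux $G'(x)p'(x,y)$ is symmetric on every edge along which $\rho$ changes,
because $g(\pa y)=m\,g(y)$ when $y$ is off the spine. On the spine, there is a net
flux $1$ around the cycle $o\to o_1\to\dots\to o_R\to o$. Hence $G'$ is invariant
for $p'$. Moreover, the reversed matrix $\hat p(x,y)=G'(y)p'(y,x)/G'(x)$ equals
$p'(x,y)$ whenever $\rho(x)\ne\rho(y)$. So $\rho$ has the same drift in both
directions of time:
\[
\Delta:=p'\rho-\rho=\hat p\rho-\rho,\qquad|\Delta|\le1 .
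\]

\emph{Step 2: forward and backward martingales.} Let $(x_j)_{0\le j\le l}$ be the
chain $p'$ started from $G'/G'(B_R)$. The processes
\[
M_j=\rho(x_j)-\rho(x_0)-\sum_{0\le i<j}\Delta(x_i),\qquad
\widehat M_j=\rho(x_{l-j})-\rho(x_l)-\sum_{l-j<i\le l}\Delta(x_i)
\]
are martingales, for the forward and the backward filtration respectively. Their
increments lie conditionally in intervals of length $2$, and
\[
2\big(\rho(x_j)-\rho(x_0)\big)=M_j-(\widehat M_l-\widehat M_{l-j})+\Delta(x_0)-\Delta(x_j).
\]
If $\max_j|\rho(x_j)-\rho(x_0)|\ge t\ge4$, then $\max|M|\ge t/2$ or
$\max|\widehat M|\ge t/2$. By the maximal Azuma--Hoeffding inequality,
$\max_j|\rho(x_j)-\rho(x_0)|\ge t$ has probability at most $8e^{-t^2/(8l)}$. This
bound is trivially true for $t<4$ as well.

By Lemma~\ref{green}\,(ii), $\sum_i\PT(i<\zeta_R,X_i=x)\le G'(x)$. Also, $X$ evolves
as the chain $p'$ until time $\zeta_R$. The Markov property at time $i$ and
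Lemma~\ref{green}\,(iii) thus give, for all $t>0$,
\begin{equation}\label{average}
\sum_{i\ge0}\PT\Big(\max_{j\le l}|\rho_{i+j}-\rho_i|\ge t\Big)
\le8\,G'(B_R)\,e^{-t^2/(8l)}\le KR^2e^{-t^2/(8l)} .
\end{equation}

\emph{Step 3: from the sum to the supremum.} Let
$\Omega'(l)=\sup\{|\rho_j-\rho_i|:l\le i\le j\le i+l\}$. Suppose that a pair
$(i,j)$ realizes $\Omega'(l)\ge t$. Each of the $l$ integers $i'\in(i-l,i]$ then
satisfies $\max_{j'\le2l}|\rho_{i'+j'}-\rho_{i'}|\ge t/2$. So (\ref{average})
yields
\[
\PT(\Omega'(l)\ge t)\le KR^2\,l^{-1}e^{-t^2/(64l)} .
\]
Let $2^J\le l<2^{J+1}$. We have
$0\le\rho_i\le1+\sum_{j<J}\Omega'(2^j)$ for $i\le2^J$. After time $2^J$, an
interval of length at most $l$ splits into two intervals of length at most $2^J$.
Hence $\Omega_R(l)\le1+2\sum_{j\le J}\Omega'(2^j)$. Since $t\ge2$ and
$\sum_{s\ge0}2^{-s/4}<7$, the event $\{\Omega_R(l)\ge t\}$ forces
$\Omega'(2^{J-s})\ge2^{-s/4}t/28$ for some $0\le s\le J$. Its probability is
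therefore at most
\[
K\frac{R^2}{l}\sum_{s\ge0}2^s\exp\big(-c\,2^{s/2}t^2/l\big).
\]
As $t^2/l\ge1$, we have $2^{s/2}t^2/l\ge\frac12(2^{s/2}+t^2/l)$, and the lemma
follows.
\end{proof}

\subsection{Proof of Proposition~\ref{modulus}}\label{smod}
For (\ref{exit}), we may assume that $R\ge2\sqrt N$. If $\zeta_R\le N$, then either
$\Omega_R(N)\ge R$, or $\ttH_{2L}-\ttH_L\le N$ with $L=\lfloor R/2\rfloor$. We
apply Lemmas~\ref{spine} and~\ref{bush}, and we absorb the factor $R^2/N$ into the
exponential.

For (\ref{mod}), it is enough to bound the probability that $\osc_h(l,N)\ge2t$
when $8\sqrt l\le t\le l$. Indeed, the bound is trivial for smaller $t$, and the
event is empty for larger $t$. Set $R=\lceil t\sqrt{N/l}\,\rceil$ and
$L=\lfloor t/4\rfloor$. Then $t^2/l\le R^2/N\le4t^2/l$, so (\ref{exit}) and
Lemma~\ref{bush} give
\[
\PT(\zeta_R\le N)+\PT\big(\zeta_R>N,\ \osc_\rho(l,N)\ge t\big)
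\le K\,(N/l)\,e^{-t^2/(Kl)} .
\]

It remains to consider the event $\{\zeta_R>N,\ \osc_\kappa(l,N)\ge t\}$. Let
$\mathcal B$ be the event that, for some $L\le q\le R$, the walk visits $o_{q-L}$
after time $\ttH_q$. By Lemma~\ref{green}\,(i), and since $t\le l$,
\[
\PT(\mathcal B)\le R\,m^{-L}\le K\sqrt{N/l}\;e^{-t^2/(Kl)} .
\]
Set $\kappa_j^*=\max_{i\le j}\kappa(X_i)$. On $\{\zeta_R>N\}\setminus\mathcal B$, we
have $\kappa^*_j-L<\kappa(X_j)\le\kappa_j^*$ for all $j\le N$. On that event,
$\osc_\kappa(l,N)\ge4L$ implies that $\kappa^*$ increases by at least $3L$ within
$l$ steps before time $N$. Then $\ttH_{(i+1)L}-\ttH_{iL}\le l$ for some
$1\le i\le R/L$. Since $R/L\le16\sqrt{N/l}$, Lemma~\ref{spine} bounds the
probability of this by $K(N/l)^{3/2}e^{-ct^2/l}$. Adding the three bounds proves
(\ref{mod}).\qed

\subsection{Proof of Proposition~\ref{corrector}}\label{scorr}
\emph{Step 1: the spine.} Let $\beta_q$ be $m^{-1}$ times the sum of $U_y$ over the
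side children $y$ of $o_q$. The $(\beta_q)_{q\ge1}$ are i.i.d.\ with mean
$(1-1/m)\sigma^2$, and $U_{o_q}=\beta_q+U_{o_{q-1}}/m$. Almost surely
$\beta_q/q\to0$, and thus $U_{o_q}/q\to0$. Summing the recursion gives
\[
-(1-1/m)\,S(o_q)=U_o-U_{o_q}+\beta_1+\dots+\beta_q .
\]
By the law of large numbers, $\chi(o_q)/q\to0$ a.s. A side child $y$ of $o_q$
satisfies $|\chi(y)-\chi(o_q)|\le mU_{o_q}+\sigma^2$. Therefore
\begin{equation}\label{nearspine}
R^{-1}\max\{|\chi(y)|:\kappa(y)\le R,\ \rho(y)\le1\}\to0\qquad\text{a.s.}
\end{equation}

\emph{Step 2: the bad vertices have small Green measure.} We claim that for each
$\eps>0$,
\begin{equation}\label{bad}
R^{-2}\,G\big(\{x\in B_R:|\chi(x)|>2\eps R\}\big)\to0\qquad\text{a.s.}
\end{equation}
For $x$ off the spine, let $\dot x$ be the side child from which $x$ descends. Set
\[
V_q(R)=R^{-1}G\big(\{x:\kappa(x)=q,\ 1\le\rho(x)\le R,\ |\chi(x)-\chi(\dot x)|>\eps R\}\big)\le V_q .
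\]
By (\ref{nearspine}), and since $V_0<\infty$, it suffices to show that
$R^{-1}\sum_{q=1}^RV_q(R)\to0$ a.s. The increment $\chi(x)-\chi(\dot x)$ depends
only on the GW($\nu$)-tree rooted at $\dot x$. So the $(V_q(R))_{q\ge1}$ are
i.i.d., and (\ref{mto}) gives
\[
\bE V_1(R)\le C\max_{l<R}\bE\big[(m+k_o)\un_{\{|\chi(o_l)|>\eps R\}}\big].
\]
This tends to $0$ by (\ref{nearspine}) and dominated convergence. For fixed $a$,
Hoeffding's inequality and the Borel--Cantelli lemma then show that
$R^{-1}\sum_{q=1}^R\min(V_q(R),a)\to0$ a.s. What remains is at most
$R^{-1}\sum_{q=1}^RV_q\un_{\{V_q>a\}}$, which converges a.s.\ to $\bE[V_1;V_1>a]$.
Letting $a\to\infty$ proves (\ref{bad}).

\emph{Step 3: conclusion.} Fix an environment for which (\ref{fclt}) and
Proposition~\ref{modulus} hold, and (\ref{bad}) holds for all rational $\eps$. Take
$R=\lceil a\sqrt N\rceil$. By Lemma~\ref{green}\,(ii) and (\ref{bad}), the expected
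number of times $j$ with $X_j\in B_R$ and $|\chi(X_j)|>\eps\sqrt N$ is $o(N)$. By
(\ref{exit}), the walk leaves $B_R$ before time $N$ with probability at most
$Ke^{-a^2/K}$. As $a$ is arbitrary,
\begin{equation}\label{fraction}
N^{-1}\#\{j\le N:|\chi(X_j)|>\eps\sqrt N\}\to0\quad\text{in }\PT\text{-probability}.
\end{equation}
On the other hand, (\ref{fclt}) and (\ref{mod}) give
\[
\lim_{\delta\to0}\limsup_{N\to\infty}
\PT\big(\osc_\chi(\lfloor\delta N\rfloor,N)>\eps\sqrt N\big)=0 .
\]
If this oscillation is at most $\eps\sqrt N$ and
$\max_{j\le N}|\chi(X_j)|>2\eps\sqrt N$, then at least $\lfloor\delta N\rfloor$
times are counted in (\ref{fraction}). This completes the proof.\qed

\section{Proofs of Theorem~\ref{general} and Theorem~\ref{main}\,(i)}\label{sec4}

Assume that $\sigma<\infty$. We fix an environment for which (\ref{birk}) and
Propositions~\ref{modulus} and~\ref{corrector} hold. In Sections~\ref{ssnake}
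and~\ref{srange}, the trees $\bt_n$ satisfy (\ref{G1}) and (\ref{G2}). Let $N=N_n$
be the least integer that exceeds both $a_n$ and the height of $\bt_n$, so that
$N=O(a_n)$. For vertices in depth-first order and $i\le j$, the height
$|u_i\wedge u_j|$ differs from $\min_{i\le r\le j}|u_r|$ by at most $1$. Hence
\begin{equation}\label{dn}
d_n(s,s'):=a_n^{-1}d(u_n(s),u_n(s'))\longrightarrow d_H(s,s')\quad\text{uniformly.}
\end{equation}
Along any ancestral line of $\bt_n$, the BRW has the law of the walk $X$.

\subsection{Limit of the snake}\label{ssnake}

\begin{lemma}\label{tight}
For all $\eps>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\
\PT\Big(\max_{u,v\in\bt_n:\ d(u,v)\le\delta a_n}|h(Y_u)-h(Y_v)|>\eps\sqrt{a_n}\Big)=0 .
\]
\end{lemma}

\begin{proof}
We use Dudley's chaining \cite{Dud}, with $K$ now fixed as in (\ref{mod}). If
$d(u,v)\le l\le N$, we split $\geo{u,v}$ at $u\wedge v$ and get
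\begin{equation}\label{pair}
\PT\big(|h(Y_u)-h(Y_v)|>2t\big)\le2K(N/l)^2e^{-t^2/(Kl)} .
\end{equation}
Let $\delta<1/8$ and $2^J\le\delta a_n<2^{J+1}$. For $0\le j\le J$, let
$\mathcal A_j$ be a set that realizes $\cN_j:=\cN(\bt_n,2^j)$. Note that
$\mathcal A_0=\bt_n$. For $j<J$, link each vertex of $\mathcal A_j$ to one vertex of
$\mathcal A_{j+1}$ at distance less than $2^{j+1}$. At level $J$, link all pairs of
$\mathcal A_J$ at distance at most $2^{J+3}$. There are at most $\cN_j^2$ links at
level $j$, and their length is at most $l_j:=2^{j+3}\le N$. Two vertices at
distance at most $\delta a_n$ are joined by a chain with at most two links of each
level.

Define $t_j\ge0$ by $t_j^2=Kl_j\log\big(\cN_j^2(N/l_j)^3\big)$. By (\ref{pair}),
outside an event of probability at most $\sum_j2Kl_j/N\le32K\delta$, the increment
of $h(Y)$ along every link of level $j$ is at most $2t_j$, for all $j$. The maximum
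in the statement is then at most $4\sum_jt_j$. Finally,
\[
\frac1{\sqrt{a_n}}\sum_{j\le J}t_j\le\sqrt{\frac{16K}{a_n}}\sum_{j\le J}\sqrt{2^j\log\cN_j}
+O\big(\sqrt{\delta\log(1/\delta)}\big)
\]
uniformly in $n$, and (\ref{G2}) concludes the proof.
\end{proof}

\begin{lemma}\label{fdd}
The finite-dimensional marginals of $W^{(n)}$ converge to those of $W$.
\end{lemma}

\begin{proof}
Fix $s_1,\dots,s_p\in[0,1]$ and $\lambda_1,\dots,\lambda_p\in\mathbb R$, and let
$v_i=u_n(s_i)$. By Proposition~\ref{corrector}, we may replace $W^{(n)}_{s_i}$ by
$S(Y_{v_i})/(\sigma\sqrt{a_n})$. Write
\[
\sum_i\lambda_iS(Y_{v_i})=\sum_{u\ne\varnothing}\gamma_u\big(S(Y_u)-S(Y_{\pa u})\big),
\qquad\text{where }\gamma_u=\sum_{i:\,u\preceq v_i}\lambda_i .
\]
In depth-first order, the terms on the right are martingale differences. The sum
of their conditional variances is
\[
\sum_{u\neq\varnothing}\gamma_u^2\,\Phi_0(Y_{\pa u})
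=\sum_{i,i'}\lambda_i\lambda_{i'}\sum_{\varnothing\ne u\preceq v_i\wedge v_{i'}}\Phi_0(Y_{\pa u}).
\]
Each inner sum has the law of $\sum_{j<|v_i\wedge v_{i'}|}\Phi_0(X_j)$. By
(\ref{birk}) and (\ref{G1}), the total divided by $\sigma^2a_n$ converges in
probability to the variance of $\sum_i\lambda_iW_{s_i}$.

For any $a\in\mathbb N$ and all large $n$, the conditional Lindeberg sum is at most
\[
\frac{(\sum_i|\lambda_i|)^2}{\sigma^2a_n}\sum_i\sum_{\varnothing\ne u\preceq v_i}\Phi_a(Y_{\pa u}).
\]
By (\ref{birk}), this converges in probability to a constant multiple of
$\bE[U_o^2;U_o>a]$, which is arbitrarily small. The martingale central limit
theorem therefore applies.
\end{proof}

By Lemma~\ref{tight} and (\ref{dn}), the sequence $(W^{(n)})$ is tight, and its limit
points are a.s.\ uniformly continuous for $d_H$. By Lemma~\ref{fdd}, $W$ has such a
version and $W^{(n)}\to W$ in law, uniformly on $[0,1]$.

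\subsection{Limit of the range}\label{srange}
For $u,v\in\bt_n$, let $D(u,v)=h(Y_u)+h(Y_v)-2\min_{u'\in\geo{u,v}}h(Y_{u'})$. The
image of $\geo{u,v}$ under $Y$ contains $Y_u\wedge Y_v$, so $d(Y_u,Y_v)\le D(u,v)$.
The next lemma is a variant of an estimate in \cite[Section 2.8]{DK}.

\begin{lemma}\label{close}
For $u,v\in\bt_n$ and any integer $r\ge1$,
$\PT\big(D(u,v)-d(Y_u,Y_v)\ge2r\big)\le2(N+1)m^{-r}$.
\end{lemma}

\begin{proof}
Given $x=Y_{u\wedge v}$, the BRW along $\geo{u,v}$ consists of two independent walks
started at $x$. The minimum of $h$ over their union is attained at an ancestor $x'$
of $x$ with $d(x,x')\le N$, and $D(u,v)-d(Y_u,Y_v)=2(h(Y_u\wedge Y_v)-h(x'))$.
Suppose that this is at least $2r$ and that $x'$ is visited by the walk that ends at
$Y_u$. After its first visit to $x'$, that walk must visit the ancestor of $Y_v$ in
generation $h(x')+r$, which is a descendant of $x'$. For each fixed $x'$, and given
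$Y_v$, this has probability at most $m^{-r}$ by Lemma~\ref{green}\,(i). We sum over
$x'$ and over the two walks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Consider the pseudometrics
\[
D_n(s,s')=\frac{\sigma}{\sqrt{a_n}}D(u_n(s),u_n(s')),\qquad
d^{\cR}_n(s,s')=\frac{\sigma}{\sqrt{a_n}}d(Y_{u_n(s)},Y_{u_n(s')})\le D_n(s,s').
\]
By Section~\ref{ssnake}, (\ref{dn}), Lemma~\ref{geodesic} and Skorokhod's
representation theorem, $(W^{(n)},D_n)$ converges in law to $(W,d_{H,W})$ for the
uniform norms, and $d_{H,W}$ is continuous. Let $\bar s=\lfloor qs\rfloor/q$ for an
integer $q\ge1$. The triangle inequality gives
\[
\|D_n-d_n^{\cR}\|_\infty\le\max_{s,s'}\,(D_n-d_n^{\cR})(\bar s,\bar s')+4\sup_sD_n(s,\bar s).
\]
The first term involves finitely many pairs. It tends to $0$ in probability by
Lemma~\ref{close} with $r=\lceil a_n^{1/4}\rceil$. The second term converges in law to
$4\sup_sd_{H,W}(s,\bar s)$, which tends to $0$ as $q\to\infty$. Hence
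$(W^{(n)},d_n^{\cR})\to(W,d_{H,W})$ in law. The quotient of $[0,1]$ by $d_n^{\cR}$ is
exactly $\cR(\bt_n)[\sqrt{a_n}/\sigma]$, so (\ref{ghp}) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}\,(i)}
Fix $0<\gamma<1-1/\alpha$. We use the H\"older estimate of Marzouk
\cite[Lemma 1]{Ma}: for the vertices of $\tau_n$ in depth-first order, the random
variables
\[
Q_n=1+\max_{0\le i<j<n}\frac{\big||u_j|-|u_i|\big|}{a_n\,((j-i)/n)^\gamma}
\]
form a tight sequence. We have $d(u_i,u_j)\le2Q_na_n(|j-i|/n)^\gamma+2$. Choosing
regularly spaced indices, we deduce that
\[
\cN(\tau_n,r)\le1+(8Q_na_n/r)^{1/\gamma}
\]
for all $r\ge3$. For large $n$ this bound also holds for $r=1,2$, because
$\cN(\tau_n,r)\le n\le a_n^{1/\gamma}$. Thus (\ref{G2}) holds along any realization in
which $Q_n$ is bounded.

By (\ref{height}) and Skorokhod's theorem, every subsequence has a further
subsequence along which the trees can be coupled so that a.s.\ (\ref{G1}) holds and
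$Q_n$ converges. The set of good environments in Theorem~\ref{general} does not
depend on the genealogies, so we can apply that theorem conditionally on the trees.
Moreover, $\tau_n[a_n]\to T_H$ by (\ref{dn}) and (\ref{ghp}). Dominated convergence
gives the joint convergence along the subsequence, and hence along the whole
sequence.\qed

\section{Proof of Theorem~\ref{main}\,(ii)}\label{sec5}

We show that some spine vertices trap the walk, and that the walk returns to such
a trap at a macroscopic time with probability bounded below. For the latter point,
we need to know that $\varphi$ is never close to being slowly varying. We start with
this fact, which requires no assumption on $\nu$ beyond $1<m<\infty$.

\subsection{A lower bound on the growth of $\varphi$}

\begin{lemma}\label{growth}
If $\lambda\ge1$ and $0<\lambda\theta\le1$, then
$\varphi(\lambda\theta)\ge\lambda^{1/18}\varphi(\theta)$.
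\end{lemma}

\begin{proof}
Each $b_x$ is smooth, increasing and concave in $\theta$. So $0\le b_x'\le1/\theta$ and
$\varphi'=\bE b_o'$. It suffices to show that
$\varphi(\theta)\le18\,\theta\varphi'(\theta)$ for $\theta\le1$. By (\ref{rec}),
\[
b_x=\eta_x\Big(\theta w_x+\frac1m\sum_{\pa y=x}b_y\Big),\qquad
b'_x=\eta_x^2\Big(w_x+\frac1m\sum_{\pa y=x}b'_y\Big).
\]
We iterate both identities from $x=o$ and apply (\ref{mto}). After $l$ iterations, the
remainder in the first one has mean at most $(1+\theta)^{-l}$, and the remainder in
the second one is nonnegative. We obtain
\[
\varphi=2\theta\sum_{l\ge0}e_l,\qquad\varphi'\ge2\sum_{l\ge0}f_l,\qquad\text{where }
e_l=\widetilde\bE\prod_{q=0}^l\eta_{o_q},\quad f_l=\widetilde\bE\prod_{q=0}^l\eta^2_{o_q}.
\]

Under $\widetilde\bP$, the law of $k_o$ is $\frac12(\nu+\nu^*)$, which lies between $\nu$
and $\nu^*$ in the stochastic order. By (\ref{rec}), $b_x$ increases when a child is
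added to $x$, and when the value of $b$ at a child increases. By induction on $j$,
under $\widetilde\bP$ each $b_{o_j}$ stochastically dominates $b_o$, which itself
dominates the value of $b$ at the root of a GW($\nu$)-tree.

Next, $\prod_{q=j}^{j+l}\eta_{o_q}^2$ is a function of $\eta_{o_j}$ and of the side
subtrees of $o_{j+1},\dots,o_{j+l}$, and it is increasing in $\eta_{o_j}$. These
subtrees are independent of $\eta_{o_j}$, and their law does not depend on $j\ge0$.
Hence $\widetilde\bE\prod_{q=j}^{j+l}\eta^2_{o_q}\le f_l$ for all $j\ge0$. Taking
$j=l+1$, the Cauchy--Schwarz inequality gives $e_{2l+1}\le f_l$.

Since $(e_l)$ is nonincreasing, $\sum e_l\le1+2\sum f_l$. For $\theta\le1$ we have
$\eta_o\ge1/(2w_o)$, so $f_0\ge\bE[1/(8w_o)]\ge1/16$ by Jensen's inequality. Therefore
$\sum e_l\le18\sum f_l$, as required.
\end{proof}

\subsection{Traps on the spine}
From now on $\sigma=\infty$, which means that $\nu^*$ has infinite mean. Set
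$\Sigma_p=\sum_{0\le q<p}(m+k_{o_q})$. The next lemma is due to Kesten \cite{Ke}; see
also Raugi \cite{Ra}.

\begin{lemma}\label{kesten}
Almost surely, $\limsup_{p\to\infty}k_{o_p}/\Sigma_p=\infty$.
\end{lemma}

\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

\begin{lemma}\label{trap}
Let $\lambda=5^{18}$. For almost every environment, there are integers $p_i$ and $M_i'$
and positive numbers $\theta_i\to0$ with the following properties, where
$x_i=o_{p_i}$.
\begin{enumerate}
\item[(a)] $M_i'/k_{x_i}\to0$.
\item[(b)] For every $a>1$, with $\PT$-probability tending to $1$, we have
$\kappa(X_j)=p_i$ for all $j\in[1/(a\theta_i),a/\theta_i]$, and the walk leaves $x_i$ at
most $M'_i$ times before time $a/\theta_i$.
\item[(c)] $\liminf_i\PT\big(X_j=x_i\text{ for some }j\in(1/(\lambda\theta_i),5/\theta_i]\big)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the degrees $(k_{o_q})_{q\ge0}$. The side children remain the roots of
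independent GW($\nu$)-trees. By Lemma~\ref{kesten}, we can choose an increasing sequence
$p_i\ge1$, measurable with respect to these degrees, such that
$k_{x_i}-1\ge8^i\Sigma_{p_i}$. Define
\[
M_i=\lceil2^i\Sigma_{p_i}\rceil,\qquad M_i'=2^iM_i,\qquad\varphi(\theta_i)=1/M_i .
\]
Then $\theta_i\to0$ and $M_i'/(k_{x_i}-1)\le2^{1-i}$, which gives (a). We now drop the
index $i$ and take $i$ large enough that $\lambda\theta\le1$.

\emph{Reaching the trap.} We sum the inequality $b_{o_q}\le A_{o_q}$ over $q<p$ and use
(\ref{rec}). This gives
\[
(m-1)\sum_{q<p}b_{o_q}(\theta)\le\theta\Sigma_p+\sum_yb_y(\theta),
\]
where $y$ ranges over the side children of $o_0,\dots,o_{p-1}$. Since
$\theta\le2\varphi(\theta)$, the right side has conditional mean at most
$3\Sigma_p/M\le3\cdot2^{-i}$, which is summable. So a.s.
\[
1-\ET\big[(1+\theta)^{-\ttH_p}\big]=1-\prod_{q<p}\eta_{o_q}(\theta)\le\sum_{q<p}b_{o_q}(\theta)\to0 .
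\]
In other words, $\theta\ttH_p\to0$ in $\PT$-probability.

\emph{Excursions from the trap.} Let $\bar b$ be the average of $b_y$ over the $k_x-1$
side children $y$ of $x$. As $0\le b_y\le1$, the variable
$\bar b(\theta')/\varphi(\theta')$ has conditional mean $1$ and conditional variance at
most $M/(k_x-1)$ for $\theta'\in\{\theta,\lambda\theta\}$. This bound is summable in $i$.
By Chebyshev's inequality, the Borel--Cantelli lemma and Lemma~\ref{growth}, a.s.
\begin{equation}\label{bbar}
M\bar b(\theta)\to1,\qquad\liminf M\bar b(\lambda\theta)\ge5 .
\end{equation}

Fix an environment for which these limits hold. With probability at least
$1-M'(m+1)/k_x$, which tends to $1$, the first $M'$ jumps from $x$ all lead to side
children. We work conditionally on this event. The corresponding excursions from $x$
are then i.i.d. If $\Lambda_r$ is the total duration of the first $r\le M'$ of them, then
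\[
E\big[(1+\theta')^{-\Lambda_r}\big]=(1+\theta')^{-r}\big(1-\bar b(\theta')\big)^r,\qquad\theta'>0 .
\]
Since $M'\bar b(\theta)\to\infty$, we get $\theta\Lambda_{M'}\to\infty$ in probability.
Together with $\theta\ttH_p\to0$, this proves (b).

By Lemma~\ref{laplace}\,(i), $M\theta\le1+\theta$. So (\ref{bbar}) gives
\[
\liminf E\big[(1+\theta)^{-\Lambda_M}\big]\ge e^{-2},\qquad
\limsup E\big[(1+\lambda\theta)^{-\Lambda_M}\big]\le e^{-5}.
\]
The first bound implies $\liminf P(\theta\Lambda_M\le4)\ge e^{-2}-e^{-4}$. The second one
implies $\limsup P(\lambda\theta\Lambda_M\le1)\le e^{-4}$. The walk is at $x$ at time
$\ttH_p+\Lambda_M$, and $e^{-2}-2e^{-4}>0$. This proves (c).
\end{proof}

\subsection{End of the proof}
In a pointed metric probability space $(E,\mathsf d,\mathsf o)$, sample two independent
points $y_1,y_2$ and consider the Gromov product
\[
\Gamma=\tfrac12\big(\mathsf d(\mathsf o,y_1)+\mathsf d(\mathsf o,y_2)-\mathsf d(y_1,y_2)\big).
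\]
The law of $\Gamma$ depends continuously on the space for the GHP topology.

\begin{lemma}\label{atomless}
For the random space $T_{H,W}$, the law of $\Gamma$ has no atom.
\end{lemma}

\begin{proof}
Condition on $H$ and on two uniform times $s_1,s_2$ that give the sampled points. Their
branch point in $T_H$ has height $z>0$ a.s. From the root to this branch point, $W$ is a
Brownian motion $B$ on $[0,z]$; let $I_0$ be its minimum. For $j=1,2$, the minimum of $W$
from the branch point to $s_j$ is $I_j=B_z+J_j$, where $(J_1,J_2)$ is independent of $B$.
By the definition of $d_{H,W}$,
\[
\Gamma=\min(I_1,I_2)-\min(I_0,I_1)-\min(I_0,I_2).
\]
So $\Gamma$ always equals one of the variables $-I_0$, $-I_j$ or $I_j-2I_0$, with $j=1,2$.
None of them has an atom, because $I_0$, $B_z$ and $B_z-2I_0$ have densities.
\end{proof}

Fix an environment as in Lemma~\ref{trap}. Let $u,v$ be independent uniform vertices of
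$\tau_n$, and let $\Gamma_n$ be the Gromov product of $Y_u$ and $Y_v$ in $(\bT,d,o)$. From
now on $\PT$ also averages over $(\tau_n,u,v)$. If $\cR(\tau_n)[s_n]$ converged in law to
$T_{H,W}$, then $\Gamma_n/s_n$ would converge to a law without atoms, and therefore
\begin{equation}\label{anti}
\sup_r\PT(\Gamma_n=r)\to0 .
\end{equation}
We show that (\ref{anti}) fails.

Choose $\gamma>0$ such that $\gamma\max H>5$ with positive probability. Since
$a_n\to\infty$ and $a_{n+1}/a_n\to1$, there are integers $n_i\to\infty$ with
$a_{n_i}\theta_i\to\gamma$. Take $n=n_i$. By (\ref{height}), $\theta_i(|u|,|v|)$ converges in
law to $\gamma(H_{s_1},H_{s_2})$, where $s_1,s_2$ are independent and uniform on $[0,1]$.
Recall that $H$ is continuous, null at $0$ and positive on $(0,1)$. So for some constant
$a>\lambda$, the events
\[
\mathcal G_i=\big\{5<\theta_i|u|<a,\ \ 1/a<\theta_i|v|<1/\lambda\big\}
\]
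have probability bounded away from $0$ for large $i$.

Condition on a value of $(\tau_n,u,v)$ in $\mathcal G_i$. The estimates that follow are
uniform in this value. The BRW along the ancestral lines of $u$ and $v$ gives two biased
walks $X$ and $X'$, which we extend to all times. They coincide up to time
$j_0=|u\wedge v|<1/(\lambda\theta_i)$, and they are conditionally independent afterwards. By
Lemma~\ref{trap}\,(b) and (c), the following three properties hold together with probability
bounded away from $0$:
\begin{itemize}
\item $\kappa(Y_u)=\kappa(Y_v)=p_i$;
\item $X$ visits $x_i$ at some time in $(j_0,|u|]$;
\item $X$ leaves $x_i$ at most $M_i'$ times before time $|u|$.
\end{itemize}
Suppose that they hold and that $Y_u\wedge Y_v\ne x_i$. Then $Y_u$ and $Y_v$ descend from the
same side child $y$ of $x_i$. Moreover, $X$ jumps to $y$ at one of its first $M_i'$ departures
from $x_i$ after time $j_0$. Given $X'$, the vertex $y$ is determined, so this has probability
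at most $M_i'/k_{x_i}$, which tends to $0$.

Thus, with probability bounded away from $0$, we have $Y_u\wedge Y_v=x_i$ and
$\kappa(Y_u)=\kappa(Y_v)=p_i$. On this event $\Gamma_{n_i}=p_i$. Therefore
$\liminf_i\PT(\Gamma_{n_i}=p_i)>0$, which contradicts (\ref{anti}) and proves
Theorem~\ref{main}\,(ii).\qed

\appendix

\section{Proof of Proposition~\ref{ergodic}}\label{appA}
Let $F(x,y)$ be a nonnegative measurable function of the two pointed trees $(\bT,x)$ and
$(\bT,y)$. By (\ref{mto}) with $l=1$,
\[
\widetilde\bE\,\ET F(X_0,X_1)=\frac1{2m}\bE\Big[mF(o,o_1)+\sum_{\pa y=o}F(o,y)\Big]
=\frac12\bE\big[F(o,o_1)+F(o_1,o)\big].
\]
The right side is symmetric, so the chain is reversible and stationary.

Let $\mathcal A$ be an invariant set of pointed trees. Since $\PT(X_q=o_q)>0$, we have
$\un_{\mathcal A}(\bT,o_q)=\un_{\mathcal A}(\bT,o)$ a.s.\ for all $q$. Given $\eps>0$, choose
a set $\mathcal A'$ that depends only on a ball of finite radius around the distinguished
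vertex, with $\bP((\bT,o)\in\mathcal A\triangle\mathcal A')\le\eps$. By (\ref{mto}), the law of
$(\bT,o_q)$ has density $m^{-q}\#\{x\succeq o:h(x)=q\}$ with respect to that of $(\bT,o)$. This
density has $L^2$ norm at most $\sigma$. Hence
$\bP((\bT,o_q)\in\mathcal A\triangle\mathcal A')\le\sigma\sqrt\eps$ for all $q$. For large $q$,
the events $\{(\bT,o)\in\mathcal A'\}$ and $\{(\bT,o_q)\in\mathcal A'\}$ are independent. Letting
$\eps\to0$ gives $\bP(\mathcal A)=\bP(\mathcal A)^2$.\qed

\section{Proof of Lemma~\ref{kesten}}\label{appB}
The variables $\xi_p=m+k_{o_p}$, $p\ge1$, are i.i.d.\ with infinite mean, and
$\Sigma_{p+1}=\Sigma_p+\xi_p$. Let $\bar F(t)=\bP(\xi_1>t)$ and $f(t)=\bE[\min(\xi_1,t)]$. The
function $f$ is concave and unbounded, with right derivative $\bar F$.

Fix $a\ge1$, and let $\mathcal E$ be the event that $\xi_p\le a\Sigma_p$ for all large $p$. By the
conditional Borel--Cantelli lemma, $\sum_p\bar F(a\Sigma_p)<\infty$ a.s.\ on $\mathcal E$. The
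nonnegative variables
\[
Z_p=\min(\xi_p,a\Sigma_p)\,\bar F(a\Sigma_p)/f(a\Sigma_p)
\]
have conditional mean $\bar F(a\Sigma_p)$ given the past. So $\sum_pZ_p<\infty$ a.s.\ on
$\mathcal E$. But on $\mathcal E$, concavity gives
$\log f(a\Sigma_{p+1})-\log f(a\Sigma_p)\le aZ_p$ for all large $p$, whereas
$f(a\Sigma_p)\to\infty$. Thus $\bP(\mathcal E)=0$ for every $a$. Since $m/\Sigma_p\to0$, the
lemma follows.\qed

\end{document}
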